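# The spectacle theorem of Funke and Millson from one Poisson summation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funke and Millson proved that the generating series of capped geodesics with coefficients on a modular curve is Poincaré dual to a boundary-corrected theta form, and is a holomorphic modular form of weight $k+3/2$. We give a short proof of the full statement, without assuming Shintani's theorem. The theta form has an explicit primitive that jumps along the geodesics. One Poisson summation gives the boundary value of this primitive, and that value consists of the boundary correction, the caps and the constant term. Stokes' theorem then finishes the proof.

## 1. Introduction

Shintani [Sh] showed that the geodesic periods of a cusp form of weight $2k+2$ are the Fourier coefficients of a form of weight $k+3/2$. In [KM] and [FM06] this becomes an identity between the cohomology class of a theta form and a generating series of cycles. For $k\ge1$, Funke and Millson [FM, Theorems 1.3 and 7.6] refined the identity so that it can be paired with every cohomology class, including Eisenstein classes. They close up each infinite geodesic by two *caps* on the Borel–Serre boundary, and they correct the theta form by a boundary theta series.

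**Previous proofs.** The proof in [FM] has five ingredients:

1. the cuspidal theorem, quoted from [FM06];
2. the boundary behaviour of the theta form, quoted from [FM13];
3. the Fourier expansion of an auxiliary theta lift in signature $(1,1)$;
4. an explicit formula for each cap;
5. a count of interior and boundary intersections with test geodesics, with extra terms when $k=1$.

Groups with torsion need a further transfer argument [FM, §10].

I know of no other proof of the full statement. The closest alternatives are those of Alfes-Neumann and Schwagenscheidt [AS] and Li and Zemel [LZ]. They compute regularized scalar Shintani lifts of more general inputs by evaluating orbital and boundary integrals of special functions. To reach the theorem of [FM] from there, one must still invoke the Eichler–Shimura isomorphism and match the regularizations with the caps and the boundary correction. Crawford and Funke [CF] recover the cuspidal case from a singular theta lift. For trivial coefficients, Christensen [Ch] derives the Kudla–Millson theorem in signature $(n,1)$ from a current equation.

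**What is new.** The proof below uses none of the five ingredients. Beyond calculus and Poincaré duality, its only input is the transformation law of Siegel theta series. It rests on two observations.

- The coefficients of the theta form are produced by an operator that does not depend on the point of the upper half-plane. The form therefore has a primitive with a one-line generating function (Lemma 1).
- At a cusp, this generating function sums to the Hermite generating function minus the Bernoulli generating function, up to a negligible error (Lemma 2). The first gives the boundary correction. The second gives the caps and the constant term (Lemma 3).

One argument covers all Fourier coefficients, all $k\geq1$, and groups with or without torsion. No orbital integral or intersection number is computed, and nothing is regularized. The proof occupies §§3–6.

**Borrowed ideas.** Comparing an error function with a sign function is due to Zwegers [Zw], and versions with polynomial factors appear in [RZ]. For trivial coefficients, the link with the Kudla–Millson form and the use of a jumping primitive are in [FK], [BFIL] and [Ch]. Periodic Bernoulli polynomials arise from vertical geodesics in [CF], and related lattice sums are evaluated in [LZ].

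## 2. The theorem

Fix $k\ge1$. Write $e(t)=e^{2\pi it}$, $z=x+iy$ and $v=\operatorname{Im}\tau$. Define Bernoulli and rescaled Hermite polynomials by
$$
\frac{e^{\lambda t}}{e^\lambda-1}=\sum_{j\ge0}B_j(t)\frac{\lambda^{j-1}}{j!},
\qquad
e^{\lambda b-\lambda^2/4\pi v}=\sum_{j\ge0}H_j(b)\frac{\lambda^j}{j!}.
\tag{1}
$$

### The curve and the coefficients

Let $V$ be the space of rational polynomials $Q=aT^2+bT+c$, with
$$
q(Q)=\tfrac14b^2-ac,\qquad (Q,Q')=\tfrac12bb'-ac'-a'c .
$$
Let $E$ be the space of complex polynomials in $T$ of degree at most $2k$. The group $\mathrm{PSL}_2(\mathbb R)$ acts on $E$ by $(g^{-1}P)(T)=(g_{21}T+g_{22})^{2k}P(gT)$, and on $V_{\mathbb R}$ by the same formula with $k=1$. Normalize the invariant bilinear form on $E$ by $(P,(T-t)^{2k})=(-1)^kP(t)$.

Let $L\subset V$ be an even lattice of level $M$, with dual $L^\#$. Fix $h\in L^\#$ and put $\mathcal L=L+h$ and $\mathcal L_n=\{Q\in\mathcal L:q(Q)=n\}$. Let $\Gamma\subset\mathrm{PSL}_2(\mathbb Z)$ be any subgroup of finite index that preserves $\mathcal L$.

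The Borel–Serre enlargement $\overline{\mathbb H}$ adds a line to $\mathbb H$ at each cusp. At $\infty$ the coordinates are $(x,1/y)$, and the line $1/y=0$ is oriented by increasing $x$. Thus $\mathbb H$ lies on its right. Put $X=\Gamma\backslash\mathbb H$ and $\overline X=\Gamma\backslash\overline{\mathbb H}$.

Forms on $\overline X$ with coefficients in $E$ are $\Gamma$-equivariant $E$-valued forms on $\overline{\mathbb H}$. Chains are $\Gamma$-coinvariants of $E$-valued chains on $\overline{\mathbb H}$, and $\int_{\gamma\otimes P}\eta=\int_\gamma(\eta,P)$. When $\Gamma$ has torsion, this gives the orbifold groups of [FM, §10].

Objects attached to a cusp are defined at $\infty$. At $\sigma\infty$, with $\sigma\in\mathrm{PSL}_2(\mathbb Z)$, they are transported from those of $(\sigma^{-1}\mathcal L,\sigma^{-1}\Gamma\sigma)$. At $\infty$ we use the following notation:

- $N$ is the width of the cusp.
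- The constant polynomials in $L$ form the group $m\mathbb Z$, with $m>0$.
- $\Lambda$ is the set of $b$ such that $\mathcal L$ contains some $bT+c$. For $b\in\Lambda$, these $c$ form a coset $c_b+m\mathbb Z$.

### The cycles

Put $p_Q(z)=a|z|^2+bx+c$. For $q(Q)>0$, let $D_Q$ be the closure in $\overline{\mathbb H}$ of the geodesic $p_Q=0$, oriented with $\{p_Q>0\}$ on its right. For $n>0$ put
$$
C_n=\sum_{Q\in\Gamma\backslash\mathcal L_n}(\Gamma_Q\backslash D_Q)\otimes Q^k ,
$$
and put $C_n=0$ for $n\le0$.

The geodesic $D_Q$ meets the line at $\infty$ exactly when $a=0$, at the point $x_Q=-c/b$. It ends there if $b>0$ and starts there if $b<0$. Since $\deg Q^k<2k$, there is a unique $w_Q\in E$ with
$$
w_Q(T+N)-w_Q(T)=Q(T)^k,\qquad \int_{x_Q}^{x_Q+N}w_Q(x)\,dx=0 .
\tag{2}
$$
The *cap* at this end is the boundary chain $-\operatorname{sgn}(b)\,[x_Q,x_Q+N]\otimes w_Q$. For $n>0$, the *spectacle cycle* $C_n^c$ is $C_n$ plus the caps at all its ends.

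The cycle $C_0^c$ is the sum, over the cusps of $X$ at which $0\in\Lambda$, of
$$
-\frac{m^k}{k+1}B_{k+1}(\{c_0/m\})\;[0,N]\otimes1,
\tag{3}
$$
where braces denote the fractional part. Put $C_n^c=0$ for $n<0$.

### The theta series

The vector $Z=(T-z)(T-\bar z)/(\sqrt2\,y)$ depends equivariantly on $z$. It satisfies $(Z,Z)=-1$ and $(Q,Z)=-p_Q/(\sqrt2\,y)$. Let $e_1,e_2$ be an orthonormal basis of $Z^\perp$. For $w\in V_{\mathbb R}$, define an operator on functions of $Q\in V_{\mathbb R}$ by
$$
A_w=(Q,w)-\frac1{4\pi v}\partial_w .
$$
The Funke–Millson form is the $E$-valued $1$-form
$$
\varphi_Q=\sqrt{2v}\,\bigl(e_1(T)A_{e_1}+e_2(T)A_{e_2}\bigr)^kA_{dZ}\,e^{-2\pi v(Q,Z)^2}.
\tag{4}
$$
The theta form on $X$ and the theta function on $\partial\overline X$ are
$$
\theta=\sum_{Q\in\mathcal L}\varphi_Q\,e(q(Q)\tau),
\qquad
\beta=\frac{(T-x)^{k+1}}{(k+1)m}\sum_{b\in\Lambda}H_{k+1}(b)\,e(b^2\tau/4).
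\tag{5}
$$
Write $\theta=\sum_n\theta_ne(n\tau)$ and $\beta=\sum_n\beta_ne(n\tau)$. The coefficients depend on $v$.

Suppose that $\theta$ is closed and smooth on $\overline X$ and restricts to $d\beta$ on the boundary. Then $(\theta,\beta)$ is a cocycle in the mapping cone of the restriction map. Its class $[\theta,\beta]$ in $H^1(\overline X,\partial\overline X;E)=H^1_c(X,E)$ is that of $\theta-d\tilde\beta$, for any smooth extension $\tilde\beta$ of $\beta$. By Stokes' theorem, its pairings with a closed $1$-form $\eta$ and a relative $1$-cycle $C$ are
$$
\langle\eta,[\theta,\beta]\rangle=\int_{\overline X}\eta\wedge\theta-\int_{\partial\overline X}(\eta,\beta),
\qquad
\langle[\theta,\beta],C\rangle=\int_C\theta-\int_{\partial C}\beta .
$$
In $\eta\wedge\theta$ the coefficients are paired by $(\,,)$.

**Theorem (Funke–Millson).**

**(a)** *The form $\theta$ is closed, extends smoothly to $\overline X$, and restricts to $d\beta$ on $\partial\overline X$.*

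**(b)** *The class $[\theta,\beta]$ is Poincaré dual to $\sum_{n\ge0}[C_n^c]\,e(n\tau)$. That is, for every closed $E$-valued $1$-form $\eta$ on $\overline X$,*
$$
\langle\eta,[\theta,\beta]\rangle=\sum_{n\ge0}\Bigl(\int_{C_n^c}\eta\Bigr)e(n\tau).
\tag{6}
$$
*Equivalently, $\langle[\theta,\beta],C\rangle=\sum_{n\ge0}(C_n^c\bullet C)\,e(n\tau)$ for every relative $1$-cycle $C$.*

**(c)** *The class $[\theta,\beta]$ is a holomorphic modular form of weight $k+3/2$ for $\Gamma(M)$.*

The equivalence in (b) is Poincaré–Lefschetz duality. A crossing counts positively when $C$ passes from the right of $C_n^c$ to its left.

**Dictionary with [FM].** Our $Q$ is their matrix $\left(\begin{smallmatrix}b/2&c\\-a&-b/2\end{smallmatrix}\right)$. Their vectors $u,u',\mathbf x(z)$ become $1,T^2,Z$, and their harmonic projection $\pi_k$ becomes multiplication of polynomials. After substituting $\mathbf x=\sqrt v\,Q$ and removing the factor $e^{-2\pi vq(Q)}$, their operator $\mathcal D_j$ becomes $2\sqrt v\,A_{e_j}$. This turns $\varphi^V_{1,[k]}$ into (4).

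Their $v_{-2}$ is $-k2^kT^{k+1}/(k+1)$, and $H_j(b)=(2v)^{-j/2}\widetilde H_j(b\sqrt{v/2})$. This turns the theta series of $\phi^N_{[k]}$ into $\beta$. Their $\omega_{\infty,k}$ is $(-1)^kN^{-1}(T-x)^{2k}dx$, so their normalization of the caps is (2). In their definition of $C^c_{0,[k]}$, the letter $M_\ell$ is our $m$.

## 3. A primitive of the theta form

Fix $\tau$, and let $\Phi(s)=\int_{-\infty}^se^{-\pi t^2}dt$. For real $T$ and $\lambda$ define
$$
\Psi_Q(\lambda)=e^{\lambda Q(T)}\left[\mathbf 1_{p_Q\ge0}-\Phi\!\left(\frac{\sqrt v}{y}\Bigl(p_Q+\lambda\frac{|z-T|^2}{4\pi v}\Bigr)\right)\right],
\qquad \psi_Q=\Psi_Q^{(k)}(0).
$$
With $s=\sqrt v\,p_Q/y=-\sqrt{2v}\,(Q,Z)$, Leibniz's rule gives
$$
\psi_Q=\mathbf 1_{s\ge0}\,Q^k-\sum_{j=0}^k\binom kj\Phi^{(j)}(s)\,Q^{k-j}\Bigl(\frac{Z}{2\pi\sqrt{2v}}\Bigr)^j .
\tag{7}
$$
So $\psi_Q$ takes values in $E$, and $\psi_{gQ}(gz)=g\psi_Q(z)$.

**Lemma 1.** *The smooth function $\psi_Q-\mathbf 1_{p_Q\ge0}Q^k$ on $\mathbb H$ has differential $\varphi_Q$.*

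*Proof.* Put $G=e^{-2\pi v(Q,Z)^2}$. The operators $A_w$ are linear in $w$ and commute with one another. From $(Z,Z)=-1$ and $(dZ,Z)=0$ we get
$$
A_ZG=0,\qquad \sqrt{2v}\,A_{dZ}G=\sqrt{2v}\,(Q,dZ)\,G=-d\,\Phi(s).
$$
Fix $t\in\mathbb R$ and let $\nu=-(T-t)^2$. Then $(Q,\nu)=Q(t)$ for all $Q$, so $\nu=e_1(t)e_1+e_2(t)e_2-Z(t)Z$. Since $A_ZG=0$, evaluating (4) at $T=t$ gives
$$
\varphi_Q(t)=\sqrt{2v}\,A_\nu^kA_{dZ}G=-d\bigl(A_\nu^k\Phi(s)\bigr).
$$
The last step uses that $A_\nu$ does not depend on $z$.

As $(\nu,\nu)=0$, the two summands of $A_\nu$ commute. Hence, for any smooth $f$,
$$
A_\nu^kf(Q)=\frac{\partial^k}{\partial\lambda^k}\Big|_{\lambda=0}\;e^{\lambda Q(t)}f\Bigl(Q-\frac{\lambda\nu}{4\pi v}\Bigr).
$$
Take $f=\Phi(s)$ and use $p_{-\nu}(z)=|z-t|^2$. ∎

### Convergence

The majorant of the quadratic form at $z$ is
$$
R_Q=2q(Q)+\frac{p_Q^2}{y^2}=a^2y^2+\tfrac12(2ax+b)^2+\frac{Q(x)^2}{y^2}.
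$$
It is positive definite in $Q$. If $q(Q)\le0$, then either $Q=0$ or $p_Q$ has no zero, so $\psi_Q$ is smooth. If $q(Q)=n>0$, then $R_Q=2n$ on $D_Q$, so the geodesics $D_Q$ with $Q\in\mathcal L_n$ form a locally finite family in $\mathbb H$.

We have $|\mathbf 1_{s\ge0}-\Phi(s)|\le e^{-\pi s^2}$. By (7), the function $\psi_Q\,e(q(Q)\tau)$ and each of its derivatives in $x,y$ are therefore bounded, off $D_Q$, by
$$
\bigl(\text{a polynomial in }|a|,|b|,|c|,|x|,y,y^{-1}\bigr)\cdot e^{-\pi vR_Q}.
\tag{8}
$$
By Lemma 1 the same holds for $\varphi_Q\,e(q(Q)\tau)$. So the series $\theta$ and
$$
\psi_n=\sum_{Q\in\mathcal L_n}\psi_Q
$$
converge locally uniformly on $\mathbb H$ with all derivatives. It follows that $\theta$ is closed, and that:

> $(*)$ The function $\psi_n$ is $\Gamma$-equivariant. Locally it is a smooth primitive of $\theta_n$ plus finitely many terms $\mathbf 1_{p_Q\ge0}Q^k$, one for each $Q\in\mathcal L_n$ whose geodesic passes nearby.

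Call a smooth function on a region $y>y_0$ *flat* if it and all its derivatives decrease faster than every power of $y$, locally uniformly in $x$. Flat functions, and $1$-forms with flat coefficients, extend smoothly by zero to the line at $\infty$.

The terms with $a\ne0$ contribute a flat sum to $\theta$ and to each $\psi_n$. Indeed, for $y\ge1$ each of $a^2y^2$, $|a(2ax+b)|$ and $|aQ(x)|$ is at most $R_Q$. The nonzero values of $|a|$ on $\mathcal L$ are bounded away from $0$. So for bounded $x$ there is an $\epsilon>0$ with
$$
R_Q\ge\epsilon\,(y^2+|a|+|b|+|c|),
$$
and (8) applies. For fixed $n>0$, the geodesics with $a\neq0$ have bounded radii $\sqrt n/|a|$, so they cause no jumps when $y$ is large.

## 4. The primitive at a cusp

It remains to sum the terms with $a=0$. For $b\in\Lambda$, define an $E$-valued step function of $x$ by
$$
K_b(x)=-\frac{m^k}{k+1}\,B_{k+1}\!\left(\frac{bT+c_b}{m}-\Bigl\lfloor\frac{bx+c_b}{m}\Bigr\rfloor\right).
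$$

**Lemma 2.** *For $b\in\Lambda$,*
$$
\sum_{c\in c_b+m\mathbb Z}\psi_{bT+c}=\frac{(T-x)^{k+1}}{(k+1)m}H_{k+1}(b)+K_b(x)+\varepsilon_b,
$$
*where $\varepsilon_b$ is flat, with bounds that grow polynomially in $b$.*

*Proof.* It suffices to treat each real value of $T$. Put
$$
r=T-x,\qquad p_0=bx+c_b,\qquad \xi=\{p_0/m\}+br/m .
$$
Thus $\xi$ is the argument of $B_{k+1}$ in $K_b$. For $Q=bT+c$, the number $p=p_Q$ runs over $p_0+m\mathbb Z$, and $Q(T)=p+br$. Hence
$$
\Psi_Q(\lambda)=e^{\lambda br}\bigl(\mathbf 1_{p\ge0}\,e^{\lambda p}-f(p)\bigr),
\qquad
f(p)=e^{\lambda p}\,\Phi\!\left(\frac{\sqrt v}{y}\Bigl(p+\lambda\frac{r^2+y^2}{4\pi v}\Bigr)\right).
$$

Take $\lambda<0$. Then the first terms form a convergent geometric series, and $f$ is a Schwartz function. Put $\mu_j=\lambda-2\pi ij/m$. One integration by parts and the Gaussian integral give
$$
\int_{\mathbb R}f(p)\,e(-jp/m)\,dp=-\frac1{\mu_j}\exp\Bigl(\frac{\mu_j^2y^2-\mu_j\lambda(r^2+y^2)}{4\pi v}\Bigr).
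$$
For $j=0$ the variable $y$ cancels. Poisson summation now yields
$$
\begin{aligned}
\sum_c\Psi_{bT+c}(\lambda)
={}&\frac{e^{\lambda rb-\lambda^2r^2/4\pi v}}{m\lambda}-\frac{e^{m\lambda\xi}}{e^{m\lambda}-1}\\
&+\frac{e^{\lambda br}}{m}\sum_{j\ne0}\frac{e(jp_0/m)}{\mu_j}\exp\Bigl(\frac{\mu_j(\mu_j-\lambda)y^2-\mu_j\lambda r^2}{4\pi v}\Bigr).
\end{aligned}
\tag{9}
$$

Both sides of (9) are smooth functions of $\lambda\in\mathbb R$ and may be differentiated termwise. On the left, the terms and their $\lambda$-derivatives have Gaussian decay in $p$. On the right, the poles of the first two terms at $\lambda=0$ cancel, and the exponential in the $j$-th summand has modulus at most $e^{-\pi j^2y^2/(m^2v)}$. The two sides agree for $\lambda<0$, so their $k$-th derivatives agree at $0$.

By (1), the first two terms on the right contribute $r^{k+1}H_{k+1}(b)/((k+1)m)$ and $K_b(x)$. The contribution of the $j$-th summand, and each of its derivatives in $x,y$, is bounded by a polynomial in $|j|,|b|,|r|,y$ times $e^{-\pi j^2y^2/(m^2v)}$. These contributions sum to $\varepsilon_b$. ∎

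**Proof of (a).** Apply $d$ to Lemma 2. The step function $K_b$ drops out, and by continuity the resulting identity also holds at its jumps. Multiply by $e(b^2\tau/4)$, sum over $b$, and add the terms with $a\ne0$. This gives $\theta=d\beta+(\text{flat})$ near each cusp, which proves (a). ∎

The same bounds show that $\sum_n|\theta_ne(n\tau)|$ is bounded on compact subsets of $\overline{\mathbb H}$. For each $n$ they also give, near each cusp,
$$
\psi_n=\beta_n+\kappa_n+(\text{flat}),
\qquad
\kappa_n=\sum_{b\in\Lambda,\ b^2=4n}K_b .
\tag{10}
$$
In particular, $(*)$ holds on all of $\overline{\mathbb H}$, and $\psi_n$ has boundary value $\beta_n+\kappa_n$.

## 5. The step function is the sum of the caps

**Lemma 3.** *For every $n$ and every $E$-valued $1$-form $\eta$ on $\overline X$,*
$$
\int_{C_n^c}\eta=\int_{C_n}\eta+\int_{\partial\overline X}(\eta,\kappa_n).
$$

*Proof.* For $n<0$ all terms vanish. For $n=0$, the function $K_0$ is the constant in (3).

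Let $n>0$, and fix $b\in\Lambda$ with $b^2=4n$. On the line at $\infty$, the caps of all $Q=bT+c$ in $\mathcal L$ add up to the step function
$$
K_b'(x)=-\operatorname{sgn}(b)\sum_Q\mathbf 1_{[x_Q,\,x_Q+N)}(x)\,w_Q .
$$
It suffices to show that $K_b=K_b'$ away from the points $x_Q$. Both functions $K(x)=K(x;T)$ have the following properties:

1. $K$ jumps by $\operatorname{sgn}(b)Q^k$ as $x$ increases through $x_Q$, and is otherwise locally constant.
2. $K(x+N;T+N)=K(x;T)$.
3. $\int_0^NK(x;x)\,dx=0$.

For $K_b'$ these follow from (2), since $Q(T+N)$ has endpoint $x_Q-N$ and cap polynomial $w_Q(T+N)$. For $K_b$ they follow from
$$
B_{k+1}(t+1)-B_{k+1}(t)=(k+1)t^k,\qquad bN\in m\mathbb Z,\qquad \int_0^1B_{k+1}(t)\,dt=0 .
$$
Here $bN\in m\mathbb Z$ because $Q(T+N)=Q+bN$ lies in $\mathcal L$.

By property 1, the difference $K_b-K_b'$ is a polynomial in $T$ that does not depend on $x$. By property 2 it is periodic, hence constant. By property 3 it is zero. ∎

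## 6. End of the proof

**Proof of (b).** The group $\Gamma$ acts properly and cocompactly on $\overline{\mathbb H}$. Choose $\chi\in C_c^\infty(\overline{\mathbb H})$ with $\sum_{g\in\Gamma}\chi\circ g=1$. Integrals on $\overline X$ are then computed upstairs by inserting $\chi$.

Off the geodesics, $d\eta=0$ and $(*)$ give
$$
d\bigl(\chi\,(\eta,\psi_n)\bigr)=d\chi\wedge(\eta,\psi_n)-\chi\,\eta\wedge\theta_n .
$$
The first term on the right has integral zero, because $(\eta,\psi_n)$ is $\Gamma$-invariant and $\sum_gg^*d\chi=0$.

Cut $\overline{\mathbb H}$ along the finitely many $D_Q$, $Q\in\mathcal L_n$, that meet the support of $\chi$, and apply Stokes' theorem. The function $\psi_n$ gains $Q^k$ on the right of $D_Q$, and $\mathbb H$ lies on the right of its boundary lines. Therefore
$$
\int_{\overline{\mathbb H}}\chi\,\eta\wedge\theta_n
=\sum_{Q\in\mathcal L_n}\int_{D_Q}\chi\,(\eta,Q^k)+\int_{\partial\overline{\mathbb H}}\chi\,(\eta,\psi_n),
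$$
where the sum is absent if $n\le0$. By (10), this says
$$
\int_{\overline X}\eta\wedge\theta_n-\int_{\partial\overline X}(\eta,\beta_n)
=\int_{C_n}\eta+\int_{\partial\overline X}(\eta,\kappa_n).
$$
By Lemma 3 the right side is $\int_{C_n^c}\eta$. Multiply by $e(n\tau)$ and sum over $n$. Dominated convergence gives (6), including the absolute convergence of its right side. ∎

**Proof of (c).** We use the classical transformation law of Siegel theta series, in the form [Bo, Theorem 4.1].

> Let $P$ be a homogeneous polynomial of degree $j$ on $Z^\perp$, and let $\Delta$ be the Laplacian of $Z^\perp$. Let $Q_+$ be the projection of $Q$ to $Z^\perp$. Then the vector with components
> $$
> \sqrt v\sum_{Q\in L+h'}(e^{-\Delta/8\pi v}P)(Q_+)\,e^{-2\pi v(Q,Z)^2}e(q(Q)\tau),\qquad h'\in L^\#/L,
> $$
> transforms under $\mathrm{Mp}_2(\mathbb Z)$ with weight $j+\frac12$ and the Weil representation $\rho_L$.

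The representation $\rho_L$ is trivial on $\Gamma(M)$, lifted by the theta multiplier; see [BS, §2].

For $w\in Z^\perp$ we have $A_w=e^{-\Delta/8\pi v}\,(Q,w)\,e^{\Delta/8\pi v}$ on polynomials in $Q_+$. So (4), evaluated at a tangent vector and a value of $T$, has the shape above with $j=k+1$. Write $\theta^{h'},\beta^{h'}$ for the series (5) of the coset $L+h'$. The vector $(\theta^{h'})$ then has weight $k+3/2$ and type $\rho_L$. So does $(\beta^{h'})$, by (a) and the identity $\beta=-\frac{T-x}{k+1}\,\partial_x\beta$.

The group $\Gamma$ preserves $L=\mathcal L-\mathcal L$. Let $\Gamma'\subset\Gamma$ be the subgroup of finite index that acts trivially on $L^\#/L$. Given a closed form $\eta$ on $\overline X$, compute $F^{h'}=\langle\eta,[\theta^{h'},\beta^{h'}]\rangle$ on $\Gamma'\backslash\overline{\mathbb H}$. The vector $(F^{h'})$ has weight $k+3/2$ and type $\rho_L$.

By (b), each $F^{h'}$ is a convergent power series in $e(\tau/M)$. Every $\mathrm{Mp}_2(\mathbb Z)$-translate of $F^h$ is a linear combination of these series. Hence $F^h$ is holomorphic on $\mathbb H$ and at all cusps. Since $F^h$ is $[\Gamma:\Gamma']$ times the pairing (6), this proves (c). ∎

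## 7. Two complements

### Non-cuspidality

The introductory version [FM, Theorem 1.3] calls the modular form non-cuspidal. This needs a qualification. Since $\varphi_{-Q}=(-1)^{k+1}\varphi_Q$, both $\theta$ and $\beta$ vanish identically when $k$ is even and $2h\in L$. The following is true.

**Proposition.** *The constant term $[C_0^c]$ is nonzero if and only if one of the coefficients in (3) is nonzero. If $k$ is odd, then $[\theta,\beta]$ is never a cusp form.*

*Proof.* We have $H_2(\overline X,\partial\overline X;E)\cong E^\Gamma=0$. So $H_1(\partial\overline X,E)$ injects into $H_1(\overline X,E)$, and the classes $[0,N]\otimes1$ at the different cusps are linearly independent. This proves the first claim.

For the second, we may replace $\Gamma$ by $\Gamma'$. Let the constant polynomials in $L^\#$ be $(m/\delta)\mathbb Z$, and write $(h,m/\delta)=r/\delta$ with $r\in\mathbb Z$. The transform of $[\theta,\beta]$ under $\tau\mapsto-1/\tau$ is a nonzero multiple of $\sum_{h'}e(-(h,h'))[\theta^{h'},\beta^{h'}]$. By (3), the coefficient of the circle at $\infty$ in its constant term is a nonzero multiple of
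$$
\sum_{j=0}^{\delta-1}e(-jr/\delta)\,B_{k+1}(j/\delta)
=-\frac{\delta\,(k+1)!}{(2\pi i)^{k+1}}\sum_{\substack{l\equiv r\ (\delta)\\ l\ne0}}\frac1{l^{k+1}} .
$$
The equality comes from the Fourier series of $B_{k+1}$. For odd $k$ the last sum is positive. ∎

### Explicit periods and a check of the signs

Let $\gamma$ be a path in $\overline{\mathbb H}$ between boundary points $z_0$ and $z_1$ that lie on no $D_Q$ with $Q\in\mathcal L_n$. By $(*)$, (10) and the fundamental theorem of calculus,
$$
\int_\gamma\theta_n-\beta_n\Big|_{z_0}^{z_1}
=\kappa_n\Big|_{z_0}^{z_1}-\sum_{Q\in\mathcal L_n}\Bigl(\mathbf 1_{p_Q\ge0}\Big|_{z_0}^{z_1}\Bigr)Q^k .
$$
The sum is finite. This is the intersection form of (b) made explicit: the sum counts crossings with geodesics, and $\kappa_n$ counts crossings with caps. Formulas of this kind go back to Kohnen–Zagier [KZ] and Skoruppa [Sk].

For example, take $k=1$ and $L=\{a,c\in\mathbb Z,\ b\in2\mathbb Z\}$, and add the two cosets in $L^\#/L$. Let $\gamma$ tend to the imaginary axis, and set $T=0$. For $n=D/4$ the right side becomes
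$$
\sum_{\substack{b^2-4ac=D\\ ac<0}}|c|\;+\sum_{b^2=D}\Bigl(\frac{b^2}2-\frac1{12}\Bigr).
$$
With $\mathbf q=e(\tau/4)$, the generating series is
$$
-\tfrac1{12}\bigl(1-10\mathbf q-70\mathbf q^4-48\mathbf q^5-120\mathbf q^8-250\mathbf q^9-\cdots\bigr).
$$
These are the coefficients of $-10$ times Cohen's Eisenstein series of weight $5/2$ [Co].
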